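\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dev}{dev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Realizing Fuchsian groups as Veech groups on every infinite-type surface without planar ends}
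\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an arbitrary surface of infinite type without planar ends. We show that every finitely generated Fuchsian group of critical exponent less than $1/2$, and every subgroup of such a group, is the Veech group of a translation structure on $S$. If $S$ has a non-displaceable subsurface, these are exactly the finitely generated subgroups of $\SL(2,\R)$ that can be realized with an integrable affine action. We also realize $\SL(2,\Z)$ and non-arithmetic lattices on $S$. For all these groups, this confirms a conjecture of Artigiani--Randecker--Sadanand--Valdez--Weitze-Schmith\"usen. The main tool is an invariant translation structure on a large part of the space of geodesics of the hyperbolic plane.
\end{abstract}

\maketitle

\section{Introduction}

The Veech group $\Gamma(M)<\GL^+(2,\R)$ of a translation surface $M$ consists of the derivatives of the elements of $\Aff(M)$, the group of orientation-preserving affine homeomorphisms of $M$. Which groups arise in this way is wide open for compact surfaces. For surfaces of infinite type much more is known, see the book~\cite{DHV}, and one can try to prescribe the group and the topology at the same time.

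\begin{question}\label{q:main}
Let $S$ be a surface of infinite type. Which groups of matrices are Veech groups of translation structures on $S$?
\end{question}

Artigiani, Randecker, Sadanand, Valdez and Weitze-Schmith\"usen~\cite{ARSVW} conjectured that, for countable groups, the answer does not depend on $S$. Among surfaces without planar ends, they realized all countable groups when the space of ends is self-similar, virtually cyclic groups when the surface is translatable, and finite groups in general. They also showed that isometry groups are finite as soon as $S$ has a non-displaceable subsurface of finite type, for instance when $S$ has three ends. This rules out infinite groups of rotations on such a surface, so the conjecture should be read as a statement about discrete groups.

For infinite discrete groups the usual method is not available. It consists in gluing copies of one surface along a Cayley graph, and the group then moves every compact set off itself. On a surface with three ends no homeomorphism does this. An infinite affine group must therefore be recurrent, while the cone points must not accumulate. In this paper we construct such actions for large classes of non-elementary groups.

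\subsection{Statement of the results}

We write $E(S)$ for the space of ends of $S$ and $E^g(S)$ for the set of ends accumulated by genus. A \emph{Fuchsian group} is a discrete subgroup $\Gamma<\SL(2,\R)$, and its \emph{critical exponent} is
\[
\delta(\Gamma)=\inf\Big\{s>0:\sum_{\gamma\in\Gamma}\|\gamma\|^{-2s}<\infty\Big\}.
\]
We call an action of a group $G$ on a translation surface \emph{integrable} if
\[
\sum_{g\in G}\area(K\cap gK)<\infty\qquad\text{for every compact set }K .
\]
This is a measured weakening of proper discontinuity. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $S$ be an infinite-type surface with $E(S)=E^g(S)$. Let $\Delta$ be a finitely generated Fuchsian group with $\delta(\Delta)<1/2$, and let $\Gamma$ be any subgroup of $\Delta$. Then there is a translation structure $M$ on $S$ such that $\Gamma(M)=\Gamma$, the map $\Aff(M)\to\Gamma(M)$ is an isomorphism, and $\Aff(M)$ acts integrably.
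\end{theorem}

The equality $\Gamma(M)=\Gamma$ is one of matrix groups, and there is no arithmetic condition on the entries. For integrable actions the constant $1/2$ is optimal, and we obtain a classification.

\begin{theorem}\label{thm:sharp}
Let $S$ be an infinite-type surface with $E(S)=E^g(S)$ that has a non-displaceable subsurface of finite type. For a finitely generated group $\Gamma<\SL(2,\R)$, the following are equivalent.
\begin{enumerate}
\item There is a translation structure $M$ on $S$ such that $\Gamma(M)=\Gamma$ and $\Aff(M)$ acts integrably.
\item $\Gamma$ is discrete and $\delta(\Gamma)<1/2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} covers the isomorphism type of every finitely generated discrete subgroup of $\PSL(2,\R)$ that is not cocompact.

\begin{corollary}\label{cor:abstract}
Let $S$ be an infinite-type surface with $E(S)=E^g(S)$. Every subgroup of a free product of finitely many cyclic groups is isomorphic to the image in $\PSL(2,\R)$ of the Veech group of a translation structure on $S$.
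\end{corollary}

Once integrability is dropped, even lattices occur on every one of these surfaces.

\begin{theorem}\label{thm:lattice}
Let $S$ be an infinite-type surface with $E(S)=E^g(S)$.
\begin{enumerate}
\item There is a square-tiled structure $M$ on $S$ with $\Gamma(M)=\SL(2,\Z)$.
\item Let $X$ be a compact hyperelliptic translation surface whose Veech group is a lattice. Then there is a translation structure $M$ on $S$ whose Veech group is a lattice commensurable with $\Gamma(X)$.
\end{enumerate}
\end{theorem}

Taking for $X$ the double pentagon~\cite{Veech} gives a non-arithmetic lattice. The case of $\SL(2,\Z)$ on the surface with two ends is singled out in~\cite{ARSVW}, in a discussion of finite area. Part (1) settles it when no condition is put on the area.

\subsection{Previous results}

Przytycki, Schmith\"usen and Valdez~\cite{PSV} solved the realization problem for tame structures on the Loch Ness monster. Their construction was extended to further self-similar surfaces in~\cite{RV} and~\cite{ARSVW}, and to dilation surfaces in~\cite{Mol}. In~\cite{Ram} it produces surfaces whose ends depend on the ends of the group. Morales and Valdez~\cite{MV} constructed, on every infinite-type surface, half-translation structures whose Veech group \emph{contains} a free group generated by two parabolic elements. Particular surfaces with several ends and large Veech groups appear among the $\Z$--covers of Hooper and Weiss~\cite{HW} and among the covers of the Chamanara surface in~\cite{ARSVW2}. To our knowledge, no infinite discrete group was known to be the full Veech group of a translation structure on every surface without planar ends.

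\subsection{Methods}

The oriented geodesics of the hyperbolic plane form an annulus, and a Fuchsian group acts on it fixing both ends. The recurrent part of this action is a horseshoe, in the sense of Smale~\cite{Smale}, coded by a tree as in Bowen--Series~\cite{BS}. We give the horseshoe affine coordinates in which each matrix acts with itself as derivative. To do so, we assign to the gap of the limit set indexed by $\gamma$ a strip of width about $\|\gamma\|^{-1}$. The strips have finite total width precisely when $\delta<1/2$. After closing up the holes, we get a surface with two fixed ends, which we call a \emph{neck}.

We then join planes by necks along a tree. This step is modeled on the end-grafting construction described in~\cite{ARSVW}, with necks in the place of single slits. As in~\cite{PSV,ARSVW}, unwanted symmetries are removed with distinguished cone points.

For lattices we use instead that the pure mapping class group of a sphere with three marked points is trivial. The idea of forgetting one corner of the pillowcase is borrowed from Ellenberg and McReynolds~\cite{EM}.

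\subsection{Open questions}

We do not answer Question~\ref{q:main} for all Fuchsian groups, and all our surfaces have infinite area. Two cases seem particularly interesting.

\begin{question}
Let $S$ have three ends, all accumulated by genus. Is a generic Schottky group with $\delta>1/2$ the Veech group of a translation structure on $S$? Is any cocompact Fuchsian group?
\end{question}

\subsection{Organization of the paper}

Sections~\ref{sec:top} and~\ref{sec:geom} contain the topological and geometrical preliminaries. Necks are constructed in Section~\ref{sec:neck}. We prove Theorems~\ref{thm:main} and~\ref{thm:sharp} and Corollary~\ref{cor:abstract} in Section~\ref{sec:proofs}, and Theorem~\ref{thm:lattice} in Section~\ref{sec:lattice}.

\section{Topological preliminaries}\label{sec:top}

All surfaces are oriented. By the theorem of Ker\'ekj\'art\'o and Richards~\cite{Richards}, two connected non-compact surfaces all of whose ends are accumulated by genus are homeomorphic if and only if their spaces of ends are. A space of ends is homeomorphic to a closed subset of $\{0,1\}^{\N}$. A subsurface is \emph{non-displaceable} if it meets its image under every homeomorphism. When $E(S)=E^g(S)$, subsurfaces of finite type are relatively compact.

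We encode a non-empty closed set $E\subset\{0,1\}^{\N}$ by a tree. For a finite word $w$, let $E_w$ be the set of points of $E$ that begin with $w$. If $E_w\neq\varnothing$, let $r(w)$ be its lexicographically least point. The points $r(w)$ are called \emph{nodes}, and they are dense in $E$. The \emph{level} of a node $b$ is the least length of a word $w$ with $r(w)=b$. There are finitely many nodes of each level, and the node of level $0$ is the \emph{root}. If $b=r(w)$ has level $|w|>0$, its \emph{parent} is $r(w^-)$, where $w^-$ is $w$ with the last letter deleted. The parent has smaller level than $b$ and shares its first $|w|-1$ letters.

\begin{lemma}\label{lem:tree}
Let $E_w\ne\varnothing$ and $j=|w|$. Then $r(w)$ is the only node of level at most $j$ in $E_w$, and the parent of every other node of $E_w$ lies in $E_w$.
\end{lemma}

\begin{proof}
If $r(w')\in E_w$ and $|w'|\le j$, then $E_w\subset E_{w'}$, so $r(w')$ is the least point of $E_w$. A node of level greater than $j$ shares its first $j$ letters with its parent.
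\end{proof}

\section{Geometrical preliminaries}\label{sec:geom}

\subsection{Affine actions and slits}

As in~\cite{ARSVW}, a translation structure is a translation atlas on the complement of a discrete set of cone points, and the flat metric is not required to be complete. In Section~\ref{sec:neck} only, we allow finitely many components. An action of a group $\Gamma<\SL(2,\R)$ on a translation surface is \emph{affine} if each $\gamma$ acts by an affine map with derivative $\gamma$.

Take $m\ge 2$ disjoint segments with the same holonomy vector and without cone points. To \emph{glue along these slits} is to cut them open and to identify the left side of the $i$th with the right side of the $(i+1)$st, for $i\in\Z/m$. This creates an \emph{initial} and a \emph{terminal} cone point, both of angle $2\pi m$. An affine action survives a locally finite, invariant family of such surgeries.

\subsection{Summable groups}

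We identify the boundary of the hyperbolic plane with the projective line $\PP$. We write $[u]\in\PP$ for the direction of a vector $u$, and $u\wedge w$ for the determinant. The limit set of a Fuchsian group is denoted by $\Lambda$ and its complement by $\Omega$. If $Y\subset\R^2\setminus\{0\}$ is compact with directions in $\Omega$, there is $c>0$ such that
\begin{equation}\label{eq:expand}
|\gamma u|\ge c\|\gamma\|\qquad\text{for all $u\in Y$ and all $\gamma$ in the group.}
\end{equation}
Indeed, the most contracted directions of the elements $\gamma$ accumulate only on $\Lambda$.

Call $\Gamma<\SL(2,\R)$ \emph{summable} if $\sum_\gamma\|\gamma\|^{-1}<\infty$. A summable group is discrete and has no parabolic elements. If it is finitely generated, it is therefore convex cocompact, and $\Omega\neq\varnothing$. The Poincar\'e series of a non-elementary convex cocompact group diverges at the critical exponent~\cite{Sullivan}, and an elementary Fuchsian group without parabolic elements has $\delta=0$. Hence \emph{a finitely generated group is summable if and only if it is discrete and $\delta<1/2$}.

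\begin{lemma}\label{lem:free}
Let $\Gamma_1,\Gamma_2$ be finitely generated summable groups containing $-I$. Then $\Gamma_1$ and some conjugate of $\Gamma_2$ generate a summable group, whose image in $\PSL(2,\R)$ is the free product of the images of the two groups.
\end{lemma}

\begin{proof}
Conjugate each $\Gamma_i$ so that the $i$th coordinate direction lies in its domain $\Omega$ and has stabilizer $\pm I$. By~\eqref{eq:expand}, every $\gamma\in\Gamma_1\setminus\{\pm I\}$ has lower left entry of size at least $c\|\gamma\|$. The same holds for the upper right entry in $\Gamma_2$. Conjugate again by diagonal matrices, multiplying these entries by a large number $t$.

The new matrix of $\gamma\in\Gamma_i\setminus\{\pm I\}$ maps the sector of angle $\pi/8$ about the $i$th axis into the sector about the other axis, and it multiplies lengths there by at least $ct\|\gamma\|/2$. Here $\|\gamma\|$ is the old norm. An alternating product of such elements $\gamma_1,\dots,\gamma_k$ thus has norm at least $\prod_j(ct\|\gamma_j\|/2)$. For large $t$ this exceeds $1$, and the sum of the inverses over all alternating words converges. Finally, summability is invariant under conjugation.
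\end{proof}

\section{Necks}\label{sec:neck}

This section is devoted to the following statement.

\begin{proposition}\label{prop:neck}
Let $\Delta$ be a non-elementary, finitely generated, summable group containing $-I$. There are a translation surface $N$ with finitely many components, an integrable affine action of $\Delta$ on $N$, and closed Euclidean discs $D_0,D_1\subset N$ such that:
\begin{enumerate}
\item the cone angles of $N$ are bounded;
\item each component of $N$ has exactly two ends, labeled $0$ and $1$;
\item the sets $\gamma D_i$, for $\gamma\in\Delta$ and $i\in\{0,1\}$, are pairwise disjoint and form a locally finite family, and for each $i$ the sets $\gamma D_i$ accumulate precisely at the ends labeled $i$.
\end{enumerate}
\end{proposition}

By Selberg's lemma there is a subgroup $F<\Delta$ of finite index containing $-I$ such that $F/\pm I$ is torsion-free. It suffices to treat $F$. Indeed, if $N_F$ is a solution for $F$, then the disjoint union of the surfaces $g\cdot N_F$, over representatives $g$ of $\Delta/F$, with the induced action, is a solution for $\Delta$.

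\subsection{Walls and weights}

Cut the convex core of the hyperbolic surface of $F$ into a disc along disjoint arcs orthogonal to its boundary. Extend these arcs to complete geodesics and lift them. We obtain an invariant family of \emph{walls} with pairwise disjoint closures. They divide the hyperbolic plane into \emph{tiles}, which $F/\pm I$ permutes simply transitively. The dual graph is a tree.

The closure of a tile meets $\PP$ in finitely many closed arcs, called \emph{free arcs}. The free arcs cover $\Omega$. The components of $\Omega$ are called \emph{gaps}. The limit set is a Cantor set and has points on both sides of every wall. So distinct gaps have disjoint closures, and no wall has both endpoints in one gap.

A co-oriented wall $e$ points into a closed arc $I_e\subset\PP$. Its reverse is $\bar e$. We write $e\to e'$ if $e'\neq\bar e$ points out of the tile that $e$ points into. The arc $I_e$ is the concatenation of the free arcs of that tile and of the arcs $I_{e'}$ with $e\to e'$. The two kinds alternate, and the first and last arcs are free. Put
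\[
J_e=\bigcup_{d\to e}I_{\bar d}.
\]
This is a compact set disjoint from $I_e$.

Choose an $F$--invariant set $\cW$ of non-zero vectors, taken up to sign, with exactly one element pointing into the interior of each free arc and no other elements. It is a finite union of orbits, so~\eqref{eq:expand} and summability give
\begin{equation}\label{eq:sum}
\sum_{u\in\cW}|u|^{-1}<\infty .
\end{equation}
For an arc $I$ with endpoints $[x],[y]$ and a vector $w$ whose direction is not in the closure of $I$, define
\[
\mu(I,w)=\sum_{u\in\cW,\ [u]\in I}\frac1{|u\wedge w|},
\qquad
\ell(I,w)=\frac{|x\wedge y|}{|x\wedge w|\,|y\wedge w|}.
\]
By~\eqref{eq:sum}, the \emph{weight} $\mu$ is finite and continuous in $w$. Both functions are $F$--invariant, and they are homogeneous in $w$ of degrees $-1$ and $-2$ respectively. If $|v\wedge w|=1$, then $\ell(I,w)$ is the length of $I$ in the coordinate $s\mapsto[v+sw]$.

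\begin{lemma}\label{lem:weights}
There is $c\in(0,1)$ such that, for every $e$ and all vectors with $[v]\in I_e$ and $[w],[w']\in J_e$:
\begin{enumerate}
\item[(a)] $c\le\mu(I_e,w)^2/\ell(I_e,w)\le c^{-1}$;
\item[(b)] $\mu(I,w)\ge c\,\mu(I_e,w)$ if $I$ is a free arc of the tile that $e$ points into, or if $I=I_{e'}$ with $e\to e'$;
\item[(c)] $\mu(I_e,w')\,|v\wedge w'|\le c^{-1}\mu(I_e,w)\,|v\wedge w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each ratio in question is an $F$--invariant, positive, continuous function of directions that range over compact sets. There are finitely many orbits of walls.
\end{proof}

\subsection{Boxes and parallelograms}

Let $\mathbb S^1$ be the circle of rays of $\R^2$, and consider the open annulus
\[
\cA=\{(\xi,\eta)\in\mathbb S^1\times\mathbb S^1:\xi\wedge\eta>0\}.
\]
It is a double cover of the space of oriented geodesics, with deck transformation $-I$. We use the same letter for an arc of $\mathbb S^1$ and for its image in $\PP$.

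Fix an integer $n\ge3$. For each path $e_1\to\dots\to e_n$, the conditions $[\xi]\in I_{e_n}$ and $[\eta]\in I_{\bar e_1}$ define two antipodal closed rectangles in $\cA$. We call such a rectangle $R=A\times B$ a \emph{box}. Note that $B\subset J_{e_n}$ and $A\subset J_{\bar e_1}$. The group $F$ acts freely on the set of boxes.

A box $R'=A'\times B'$ \emph{follows} $R$ if it meets $R$ and its path is $e_2\to\dots\to e_{n+1}$ for some $e_{n+1}$. In that case $A'\subset A$, $B\subset B'$ and $R\cap R'=A'\times B$. Each $e_{n+1}$ with $e_n\to e_{n+1}$ gives exactly one box following $R$.

For each box choose, equivariantly, vectors $v$ and $w$ on rays of $A$ and $B$. Put
\[
a_R=\mu(B,v)\,v,\qquad b_R=\mu(A,w)\,w,\qquad
P_R=\{x\,a_R+y\,b_R:|x|,|y|\le 1/2\}.
\]
These do not depend on the lengths of $v$ and $w$, and $P_{\gamma R}=\gamma P_R$. The sides of $P_R$ parallel to $a_R$ are called \emph{horizontal}, and the other two are called \emph{vertical}.

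\begin{lemma}\label{lem:markov}
If $n$ is large enough, there are vectors $t=t(R,R')$, defined whenever $R'$ follows $R$ and satisfying $t(\gamma R,\gamma R')=\gamma\,t(R,R')$, with the following properties.
\begin{enumerate}
\item The set $P_R\cap(P_{R'}+t)$ is a parallelogram bounded by segments of the two vertical sides of $P_R$ and of the two horizontal sides of $P_{R'}+t$. It avoids the four remaining sides.
\item For fixed $R$, these parallelograms are pairwise disjoint. Read in the direction of $b_R$, they appear in the counterclockwise order of the arcs $A'$.
\item For fixed $R'$, the parallelograms $(P_R-t)\cap P_{R'}$ are pairwise disjoint. Read in the direction of $a_{R'}$, they appear in the clockwise order of the arcs $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v,w$ and $v',w'$ be the vectors chosen for $R$ and $R'$. Rescale $v$ and $w$ so that
\[
v\wedge w=1,\qquad \ell(A,w)=\ell(B,v)=:\varepsilon .
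\]
Then $\varepsilon\to0$ as $n\to\infty$, uniformly in $R$. To see this, use $F$ to move the middle of the path to a fixed tile. The arcs $A$ and $B$ are then uniformly short and uniformly far apart, so the product $\ell(A,w)\ell(B,v)=\varepsilon^2$ is uniformly small. All implied constants below are independent of $n$ and $R$.

Put
\[
\alpha=\mu(B,v),\quad \beta=\mu(A,w),\quad \alpha'=\mu(B',v),\quad \beta'=\mu(A',w).
\]
By Lemma~\ref{lem:weights}(a) and (b), all four numbers are comparable to $\sqrt\varepsilon$, and $\ell(B',v)=O(\varepsilon)$. After rescaling, we can write $v'=v+sw$ and $w'=w+s'v$ with $s,s'=O(\varepsilon)$.

If $u$ is a multiple of $v+s_uw$ with $[u]\in A$, then $|s_u|\le\varepsilon$ and $u\wedge w'=(1-s_us')\,u\wedge w$. Thus replacing $w$ by $w'$ multiplies the weight of any subarc of $A$ by $1+O(\varepsilon^2)$. In the same way, replacing $v$ by $v'$ multiplies the weight of any subarc of $B'$ by $1+O(\varepsilon^2)$. Consequently
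\begin{equation}\label{eq:sides}
a_{R'}=\frac{\alpha'}{\alpha}\,a_R+O(\varepsilon),\qquad
b_{R'}=\frac{\beta'}{\beta}\,b_R+O(\varepsilon),
\end{equation}
where the errors are measured in the basis $(a_R,b_R)$.

Let $\beta^-$ and $\beta^+$ be the weights, with respect to $w$, of the components of $A\setminus A'$ that lie clockwise and counterclockwise from $A'$. Let $\alpha^+$ and $\alpha^-$ be the weights, with respect to $v$, of the components of $B'\setminus B$ that lie clockwise and counterclockwise from $B$. Define
\[
t=\tfrac12(\alpha^+-\alpha^-)\,v+\tfrac12(\beta^--\beta^+)\,w .
\]
This vector is equivariant. In the basis $(a_R,b_R)$ we have $P_R=[-\frac12,\frac12]^2$. By~\eqref{eq:sides}, the vertices of $P_{R'}+t$ are within $O(\varepsilon)$ of those of
\[
\Big[-\frac12-\frac{\alpha^-}{\alpha},\ \frac12+\frac{\alpha^+}{\alpha}\Big]\times
\Big[-\frac12+\frac{\beta^-}{\beta},\ \frac12-\frac{\beta^+}{\beta}\Big].
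\]
By Lemma~\ref{lem:weights}(b), the ratios $\alpha^\pm/\alpha$ and $\beta^\pm/\beta$ are at least $c$. The rectangles of two different boxes following $R$ come in the stated order. They are at least $c$ apart, because a free arc lies between the corresponding arcs $A'$. This proves (1) and (2) for small $\varepsilon$.

For (3), use the basis $(a_{R'},b_{R'})$, which is boundedly equivalent to $(a_R,b_R)$. Up to $O(\varepsilon)$, the set $(P_R-t)\cap P_{R'}$ is
\[
[-\tfrac12+x^-,\tfrac12-x^+]\times[-\tfrac12,\tfrac12],
\]
where $x^\pm$ are the proportions of $\mu(B',v')$ carried by the two components of $B'\setminus B$. As $R$ varies, these rectangles come in the stated order and are again at least $c$ apart.
\end{proof}

From now on $n$ is fixed so that Lemma~\ref{lem:markov} holds.

\subsection{Translation charts}

\begin{lemma}\label{lem:charts}
There are homeomorphisms $\varphi_R\colon R\to P_R$, taking sides to sides, such that $\varphi_{\gamma R}\circ\gamma=\gamma\circ\varphi_R$ for $\gamma\in F$, and such that $\varphi_R-\varphi_{\tilde R}$ is constant on $R\cap\tilde R$ for any two boxes. Moreover, for each $R$,
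\begin{equation}\label{eq:overlap}
\sum_{\tilde R}\area\varphi_R(R\cap\tilde R)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
A \emph{crossing} of $P_R$ is a segment in $P_R$ that joins the two vertical sides. If $R'$ follows $R$, then by Lemma~\ref{lem:markov}(1) the operation
\[
Y\longmapsto P_R\cap\big(Y+t(R,R')\big)
\]
takes crossings of $P_{R'}$ to crossings of $P_R$ with the same direction. We call it \emph{pulling back}.

Let $R=R_0,R_1,\dots,R_k$ be a chain in which each box $R_j=A_j\times B_j$ follows the previous one. Pulling $P_{R_k}$ back along the chain gives a parallelogram $Q(R_k)\subset P_R$ bounded by two crossings. Let $v_k,w_k$ be the vectors chosen for $R_k$, and let $w$ be the one chosen for $R$. The vertical sides of $Q(R_k)$ are translates of $Hw$, where
\[
H=\frac{|v_k\wedge b_{R_k}|}{|v_k\wedge w|}
=\frac{\mu(A_k,w_k)\,|v_k\wedge w_k|}{|v_k\wedge w|}\le c^{-1}\mu(A_k,w)
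\]
by Lemma~\ref{lem:weights}(c). By Lemma~\ref{lem:weights}(b), the sum of $\mu(A_k,w)$ over all chains of length $k$ is at most $(1-c)^k\mu(A,w)$. Therefore
\begin{equation}\label{eq:decay}
\sum_{\text{chains of length }k}\area Q(R_k)\le c^{-1}(1-c)^k\area P_R .
\end{equation}

We now define a crossing $h_R(\xi)$ of $P_R$ for each $\xi\in A$. By Lemma~\ref{lem:markov}(2), the closures of the components of $P_R\setminus\bigcup Q(R_1)$ are trapezoids. They correspond, in order, to the free arcs of the tile that $e_n$ points into. Foliate each trapezoid by interpolating linearly between its two bounding crossings. Parametrize the leaves by the corresponding free arc, monotonically and equivariantly.

This defines $h_R(\xi)$ on these free arcs, for all boxes at once. At an endpoint of $A$ it gives a horizontal side of $P_R$. Extend the definition to all $\xi\in A$ with $[\xi]\in\Omega$ by requiring that
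\begin{equation}\label{eq:pull}
h_R(\xi)\text{ is the pull-back of }h_{R'}(\xi)\text{ whenever $R'$ follows $R$ and }\xi\in A' .
\end{equation}
The two rules agree at the endpoints of $A'$. If $[\xi]\in\Lambda$, there is a unique infinite chain with $\xi\in A_k$ for all $k$, and we set $h_R(\xi)=\bigcap_kQ(R_k)$. This is a crossing by~\eqref{eq:decay}, and~\eqref{eq:pull} continues to hold.

The crossings $h_R(\xi)$ are pairwise disjoint, they fill $P_R$, and they are ordered like their parameters. Hence they depend continuously on $\xi$. Their directions lie in $A$, since this property is preserved by interpolation, pulling back and limits.

Exchange the roles of the two coordinates and use Lemma~\ref{lem:markov}(3). We obtain a foliation of $P_R$ by segments $h^*_R(\eta)$, for $\eta\in B$, which join the horizontal sides and have directions in $B$. They satisfy
\[
h^*_{R'}(\eta)=P_{R'}\cap\big(h^*_R(\eta)-t(R,R')\big)\qquad\text{for }\eta\in B .
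\]
The arcs $A$ and $B$ are disjoint in $\PP$, so $h_R(\xi)$ and $h^*_R(\eta)$ meet in exactly one point, which we call $\varphi_R(\xi,\eta)$. The map $\varphi_R$ is a continuous bijection, hence a homeomorphism, and it is equivariant. If $R'$ follows $R$, then $\varphi_R=\varphi_{R'}+t(R,R')$ on $R\cap R'$, because both sides are the intersection point of the same two lines.

Finally, let $(\xi,\eta)$ lie in two boxes. The co-oriented walls $e$ with $[\xi]\in I_e$ and $[\eta]\in I_{\bar e}$ form a path, and this path contains the paths of both boxes. So the two boxes are the extremities of a unique chain, and all boxes of that chain contain their intersection. The two charts thus differ by a constant. Since $\varphi_R(R\cap R_k)=Q(R_k)$, the estimate~\eqref{eq:decay} and its analogue for chains ending at $R$ give~\eqref{eq:overlap}.
\end{proof}

\subsection{Closing up the holes}

Let $U\subset\cA$ be the union of the boxes. Let $\kappa(\xi,\eta)\in\{0,1,\dots,\infty\}$ be the number of walls whose endpoints strictly separate $[\xi]$ from $[\eta]$. The union of the interiors of the boxes is $U^\circ=\{\kappa\ge n\}$. It contains every point of $\cA$ with $[\xi]\in\Lambda$ or $[\eta]\in\Lambda$.

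The closed set $C=\cA\setminus U^\circ$ is therefore covered by the disjoint open sets $\cA\cap(G\times G')$, where $G$ and $G'$ are lifts of gaps to $\mathbb S^1$. In particular, its intersections with these sets form a locally finite family. Write
\[
C=C_0\sqcup C_1\sqcup C_* ,
\]
according to whether $G'=G$, $G'=-G$ or $G'\neq\pm G$.

The endpoints of the walls cut each set $\cA\cap(G\times G')$ into \emph{cells}. On the interior of a cell, $\kappa$ is the distance in the dual tree between two tiles. Around a vertex of this grid it takes the values $k,k+1,k+1,k+2$ for some $k$. The only exception is a vertex made of the two endpoints of one wall, where the values are $0,1,1,0$. It follows that $U$ and $C$ are subsurfaces with a common boundary, which consists of edges of cells. Each boundary edge lies in a side of a box, so it is straight in the charts $\varphi_R$.

\begin{lemma}\label{lem:annulus}
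The set $\cA_0=\cA\setminus(C_0\cup C_1)$ is an open annulus. The set $C_*$ is a locally finite union of disjoint closed discs in $\cA_0$, which fall into finitely many $F$--orbits.
\end{lemma}

\begin{proof}
We first check that $U^\circ$ is connected. For $[\xi]\in\Lambda$, the arc $L_\xi=\{(\xi,\eta)\in\cA\}$ lies in $U^\circ$, and the interior of every box meets such an arc. Let $\xi,\xi'$ lie over $\Lambda$, and suppose that they are sufficiently close or that they bound a lifted gap. Then some $\eta$ over $\Lambda$ satisfies $\xi\wedge\eta>0$ and $\xi'\wedge\eta>0$. So $L_\xi$ and $L_{\xi'}$ are joined in $U^\circ$ by an arc on which $\eta$ is constant. Finitely many such steps lead around $\mathbb S^1$, which proves connectedness.

Compactify $\cA$ to a sphere by adding points $\infty_0$ and $\infty_1$, at which the angle from $\xi$ to $\eta$ tends to $0$ and to $\pi$. On $G\times G$, the function $\kappa$ counts the wall endpoints between $\xi$ and $\eta$. Hence every point of $C_0$ can be joined to $\infty_0$ within $C_0$, by moving $\eta$ towards $\xi$. Thus $C_0\cup\{\infty_0\}$ is a continuum. Likewise $C_1\cup\{\infty_1\}$ is a continuum, and the two are disjoint.

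If $G'\ne\pm G$, then $C\cap(G\times G')$ is compact, since the closure of $G\times G'$ is either contained in $\cA$ or disjoint from it, and its boundary avoids $C$. So each component of $C_*$ is a compact subsurface of the sphere. Each of its complementary regions meets the connected set $U^\circ$. There is thus only one such region, and the component is a disc. There are finitely many orbits of discs because there are finitely many orbits of cells with $\kappa<n$.

Finally, $\cA_0=U^\circ\cup C_*$ is a connected open subset of the sphere whose complement has two components. It is therefore an annulus.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neck}]
Consider $U^\circ\cup\partial C_*$ with the charts $\varphi_R$. Let $\sigma$ be an edge of $\partial C_*$, oriented as part of the boundary. The antipodal edge $-\sigma$ has the opposite holonomy vector, so we can glue $\sigma$ to $-\sigma$ by a translation. Do this for all edges and call the result $N$.

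Each vertex is identified with finitely many others and becomes a regular point or a cone point. So $N$ is a translation surface. Since $-I$ is central, the gluing is equivariant, and $F$ acts affinely on $N$. There are finitely many orbits of cone points, which gives (1).

Topologically, $N$ arises from the annulus $\cA_0$ by removing the interiors of the discs of $C_*$ and sewing up the boundaries of antipodal pairs. The discs accumulate only at $\infty_0$ and $\infty_1$, and $-I$ fixes these two points. So, with finitely many exceptions, the two discs of a pair lie near the same end of $\cA_0$. Removing discs does not disconnect a neighborhood of an end. Hence $N$ has exactly two ends, and we label them by the indices of $\infty_0$ and $\infty_1$. This gives (2).

Fix a lifted gap $G$. Choose a cell in $G\times G$ and a cell in $G\times(-G)$, both with $\kappa\ge n$. Let $D_0$ and $D_1$ be Euclidean discs in their interiors. The group $F$ acts freely on cells, so all the translates of $D_0$ and $D_1$ are disjoint. The translates of a compact subarc of a gap have diameters tending to $0$. Hence $\gamma D_i\to\infty_i$ as $\gamma\to\infty$, which gives (3).

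A compact subset of $N$ is covered by finitely many boxes, and $F$ acts freely on boxes. Integrability therefore follows from~\eqref{eq:overlap}.
\end{proof}

\section{Proof of the results regarding groups of small critical exponent}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

The group $\pm\Delta$ is summable. Using Lemma~\ref{lem:free} to enlarge it, we may assume that $\Delta$ is non-elementary and contains $-I$. Let $N$, $D_0$ and $D_1$ be given by Proposition~\ref{prop:neck}.

\subsubsection*{Blueprint}
Identify $E(S)$ with a closed set $E\subset\{0,1\}^{\N}$. We follow the tree of nodes from Section~\ref{sec:top}. Each node will carry a plane and each edge a neck.

\subsubsection*{Vertex surfaces}
For each node $a$, let $\Pi_a$ be a copy of $\R^2$ with the linear action of $\Delta$. This action is integrable, since a disc $K$ of radius $r$ about the origin satisfies $\area(K\cap\gamma K)\le4r^2/\|\gamma\|$.

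Choose a small closed disc $D\subset\R^2\setminus\{0\}$ with directions in $\Omega$, such that the sets
\[
\gamma(2^kD),\qquad \gamma\in\Delta,\ k\ge0,
\]
are pairwise disjoint. By~\eqref{eq:expand} they form a locally finite family. Fix a vector $z\neq0$ so short that the interiors of $D$, $D_0$ and $D_1$ each contain two disjoint segments with holonomy $z$. In each $\Pi_a$, take two such segments $\sigma,\sigma'$ in $2D$, and glue along the slits $\gamma\sigma,\gamma\sigma'$ for every $\gamma\in\Delta$. This adds infinitely many handles to $\Pi_a$.

\subsubsection*{Gluings}
For each node $b$ other than the root, with parent $a$, let $N_b$ be a copy of $N$. Choose segments with holonomy $z$,
\[
\sigma_0\subset D_0\subset N_b,\quad \sigma_1\subset D_1\subset N_b,\quad
\tau_0\subset 2^kD\subset\Pi_a,\quad \tau_1\subset 2^{k'}D\subset\Pi_b ,
\]
where $k,k'\ge2$ and no exponent is used twice in the same plane. Glue along the slits $\gamma\sigma_i,\gamma\tau_i$ for all $\gamma\in\Delta$ and $i\in\{0,1\}$. The result $M_0$ is a connected translation surface with bounded cone angles and an affine action of $\Delta$.

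\subsubsection*{Markers}
Let $o$ be the origin of the root plane. Let $\F\subset\R$ be a countable field containing the entries of all elements of $\Delta$, and the coordinates of the holonomy of every path in $M_0$ whose endpoints are cone points or $o$. Choose coprime integers $m_1,m_2$ such that both $2\pi m_i$ exceed all cone angles of $M_0$.

Choose a short vector $x=(x_1,x_2)$ such that $1,x_1,x_2$ are linearly independent over $\F$. In the disc $D$ of the root plane, take $m_1+m_2$ disjoint segments $[q,q+x]$ with $q\in\Q^2$, and divide them into families of sizes $m_1$ and $m_2$. For every $\gamma\in\Gamma$, glue along the image under $\gamma$ of each family. Call the resulting surface $M$.

The group $\Gamma$ acts affinely on $M$ and preserves each \emph{piece} $\Pi_a$ and $N_b$. A compact subset of $M$ meets finitely many pieces, and the action on each piece is integrable. So the action on $M$ is integrable. The next two lemmas complete the proof.

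\begin{lemma}
Every element of $\Aff(M)$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
The holonomy of paths starting at $o$ defines a map $\dev\colon M_0\to\R^2/\F^2$. The marker gluings are translations by vectors of $\F^2$, so this map is also defined on $M$. It vanishes at every cone point except the terminal points of the markers. The terminal point of the $i$th family at $\gamma$ has angle $2\pi m_i$ and is sent to the class of $\gamma x$. By the choice of $x$, the classes of $Lx$, for $L$ a matrix over $\F$, are pairwise distinct.

Let $f\in\Aff(M)$ have derivative $L$. The holonomy vectors of closed curves lie in $\F^2$, and those coming from the handles span $\R^2$. Since $L$ preserves this set of vectors, $L\in\GL(2,\F)$. The map $\dev\circ f-L\circ\dev$ is locally constant, hence constant. It vanishes at any cone point of angle $4\pi$, because $f$ preserves cone angles. So $\dev\circ f=L\circ\dev$.

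Let $p_i$ be the terminal point of the $i$th family at the identity. The point $f(p_1)$ has angle $2\pi m_1$ and is sent by $\dev$ to the non-zero class of $Lx$. It is thus the terminal point at some $\gamma\in\Gamma$, and $L=\gamma$.

Now $g=\gamma^{-1}\circ f$ has trivial derivative and preserves $\dev$. It fixes $p_i$, which is the only point of angle $2\pi m_i$ sent to the class of $x$. Hence $g^{m_i}$ is the identity near $p_i$, and therefore everywhere. As $m_1$ and $m_2$ are coprime, $g$ is the identity.
\end{proof}

\begin{lemma}
The surface $M$ is homeomorphic to $S$.
\end{lemma}

\begin{proof}
In each $N_b$ choose a compact set $K_b$ whose complement is a disjoint union of open neighborhoods $N_b^0$ and $N_b^1$ of the ends labeled $0$ and $1$. Define $\rho\colon M\to E$ to be $a$ on $\Pi_a$, to be the parent of $b$ on $N_b^0\cup K_b$, and to be $b$ on $N_b^1$. Along the slits, either adjacent value may be used.

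Fix $j$. The first $j$ letters of $\rho$ can jump only in the finitely many necks of level at most $j$. In such a neck they jump only on $K_b$ and along the slits $\gamma\sigma_i$ that are not contained in $N_b^i$. There are finitely many such slits, by Proposition~\ref{prop:neck}(3). So these letters are locally constant outside a compact set, and $\rho$ induces a continuous map $\pi\colon E(M)\to E$. Going to infinity in $\Pi_a$ while avoiding the slits, we reach an end that is sent to $a$. The nodes are dense, so $\pi$ is onto.

Let $K\subset M$ be compact, and choose $j$ so that $K$ meets only pieces of level at most $j$. Fix a word $w$ of length $j$ with $E_w\neq\varnothing$, and put $a=r(w)$. We claim that $\rho^{-1}(E_w)$ lies, up to a relatively compact set, in a single component of $M\setminus K$, and that this component has infinite genus.

The plane $\Pi_a$ with its slits removed has one end. So, outside a compact set, it lies in one component $V$ of $M\setminus K$, and $V$ contains infinitely many handles. By Lemma~\ref{lem:tree}, the rest of $\rho^{-1}(E_w)$ consists, up to a relatively compact set, of two kinds of sets.
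\begin{itemize}
\item There are finitely many halves $N_b^i$ of necks of level at most $j$ attached to $\Pi_a$. Each end of such a half is joined to $\Pi_a$ by infinitely many slits, so it has a neighborhood in $V$.
\item There are the pieces $N_b$ and $\Pi_b$ of level greater than $j$ with $b\in E_w$. These avoid $K$. Each component of $N_b$ is joined by infinitely many slits both to $\Pi_b$ and to the plane of the parent of $b$. By induction on the level, all these pieces lie in $V$.
\end{itemize}
This proves the claim.

It follows that two ends with the same image under $\pi$ are not separated by any compact set, and that every end is accumulated by genus. So $\pi$ is a homeomorphism, and the classification of surfaces applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

The implication (2)$\Rightarrow$(1) is Theorem~\ref{thm:main}. For the converse, let $K\subset M$ be a compact set containing a non-displaceable subsurface, and let $K'$ be a compact neighborhood of $K$. Choose $r>0$ so that the closed $r$--ball about each point of $K$ lies in $K'$ and is contained in a Euclidean disc or in a standard neighborhood of a cone point.

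Let $f\in\Aff(M)$ have derivative $\gamma$, and pick $y\in K\cap f(K)$. The set
\[
Y=\{u\in\R^2:|u|\le r,\ |\gamma^{-1}u|\le r\}
\]
contains an ellipse of area $\pi r^2/\|\gamma\|$. For almost every $u\in Y$ there is a straight segment from $y$ with holonomy $u$. This segment lies in $K'$. So does its preimage under $f$, which starts in $K$ and has length at most $r$. Different vectors $u$ give different endpoints. Hence
\[
\area\big(K'\cap f(K')\big)\ge\frac{\pi r^2}{\|\gamma\|}.
\]
Summing over $f$, we see that integrability forces $\Gamma$ to be summable. Since $\Gamma$ is finitely generated, this is (2). \qed

\subsection{Proof of Corollary~\ref{cor:abstract}}

Every cyclic group is the image in $\PSL(2,\R)$ of a summable group containing $-I$, generated by $-I$ and a rotation or a hyperbolic element. By Lemma~\ref{lem:free}, any free product of finitely many cyclic groups is the image of a finitely generated summable group $\Delta$. Apply Theorem~\ref{thm:main} to the preimage in $\Delta$ of the given subgroup. \qed

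\section{Proof of the results regarding lattices}\label{sec:lattice}

We prove the two parts of Theorem~\ref{thm:lattice} together. In part (1), let $X=\R^2/\Z^2$ and let $\iota=-I$. In part (2), let $\iota$ be the hyperelliptic involution of $X$, which has derivative $-I$ and is central in $\Aff(X)$.

In both cases $P=X/\iota$ is a sphere, and $X\to P$ has at least four branch values. Let $Z$ consist of three of them and let $o$ be a fourth. For the torus we take $o$ to be the image of the origin. Let $G<\Aff(X)$ be the group of elements that commute with $\iota$ and preserve $Z$. It is $\SL(2,\Z)$ in part (1), and it has finite index in $\Aff(X)$ in part (2).

Identify $(P,Z)$ with the double of a triangle with vertices $1,2,3$, in such a way that $o$ is interior to a face. The symmetric group $\mathfrak S_3$ acts on $P$ preserving orientation, the odd permutations exchanging the two faces. Every orientation-preserving homeomorphism of $(P,Z)$ is isotopic, relative to $Z$, to one of these six maps~\cite[Proposition~2.3]{FM}.

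\subsubsection*{Blueprint}
Take the barycentric subdivision of a triangulation of $S$, so that all vertices have even degree. Choose a locally finite family of pairwise disjoint triangles accumulating at every end, and divide each of them into three from an interior point. Now every neighborhood of every end contains a triangle whose vertices have odd degree, together with the stars of these vertices.

\subsubsection*{Gluings}
For each triangle of $S$ take six copies, one for each labeling of its vertices by $1,2,3$. Glue two labeled triangles along an edge when they are adjacent in $S$ and their labels agree on that edge. This gives a branched cover $T\to S$ of degree $6$, on which $\mathfrak S_3$ acts by relabeling.

Send each labeled triangle to the face of $P$ that has the same orientation. This defines an $\mathfrak S_3$--equivariant branched cover $T\to P$, with finite local degrees and with branch values in $Z$.

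Form the fiber product of $X\to P$ and $T\to P$ over the complement of the branch values of $X\to P$, and fill in the punctures. Call the result $M$, and give it the translation structure pulled back from $X$. The map $M\to T$ is a double cover, branched at every preimage of $o$.

\begin{lemma}
The surface $M$ is homeomorphic to $S$.
\end{lemma}

\begin{proof}
Let $V$ be an unbounded component of the complement of a compact subset of $S$. It contains a triangle with vertices of odd degree, together with their stars. Going around such a vertex exchanges the labels of the other two vertices. The monodromy of $T\to S$ over $V$ is therefore all of $\mathfrak S_3$, and the preimage of $V$ in $T$ is connected. This preimage contains a branch point of $M\to T$, so the preimage of $V$ in $M$ is connected as well. It has infinite genus, being a finite branched cover of $V$.

Taking $V=S$ shows that $M$ is connected. The proper map $M\to S$ induces a homeomorphism between the spaces of ends, and all ends of $M$ are accumulated by genus.
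\end{proof}

\begin{lemma}
Every $g\in G$ lifts to an affine homeomorphism of $M$.
\end{lemma}

\begin{proof}
The homeomorphism $\bar g$ of $(P,Z)$ induced by $g$ is isotopic, relative to $Z$, to an element of $\mathfrak S_3$. That element lifts to $T$. Lifting the isotopy over $P\setminus Z$, we obtain a lift $\hat g$ of $\bar g$ to $T$. The pair $(g,\hat g)$ preserves the fiber product and extends over the punctures. The resulting homeomorphism of $M$ covers $g$, so it is affine with the same derivative.
\end{proof}

It remains to bound $\Gamma(M)$ from above. The surface $M$ is complete and has infinite genus, so it has a cone point and a non-trivial geodesic loop based there. Thus the set $H$ of holonomy vectors of saddle connections of $M$ is non-empty. It is invariant under $\Gamma(M)$.

In part (1), the cover $M\to X$ is branched only over $2$--torsion points. So $M$ is tiled by squares of side $1/2$, and $H\subset\frac12\Z^2$. The group generated by $H$ is non-trivial and $\SL(2,\Z)$--invariant, hence it is a multiple of $\Z^2$. It is preserved by $\Gamma(M)$, so $\Gamma(M)=\SL(2,\Z)$.

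In part (2), saddle connections of $M$ project to straight segments of $X$ whose endpoints are cone points or fixed points of $\iota$. Hence $H$ has finitely many elements in each bounded set. It spans $\R^2$, because it is invariant under a lattice. So $\Gamma(M)$ is discrete and contains no scalar matrix other than $\pm I$.

The group $\Gamma_1=\Gamma(M)\cap\SL(2,\R)$ is then a lattice containing the derivatives of $G$, and it is commensurable with $\Gamma(X)$. If $L\in\Gamma(M)$, then $L/\sqrt{\det L}$ normalizes $\Gamma_1$. A lattice has finite index in its normalizer in $\SL(2,\R)$, so some positive power of $L/\sqrt{\det L}$ lies in $\Gamma_1$. The same power of $\sqrt{\det L}\cdot I$ then lies in $\Gamma(M)$, which forces $\det L=1$. Thus $\Gamma(M)=\Gamma_1$, and the proof of Theorem~\ref{thm:lattice} is complete. \qed

\end{document}
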